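\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\tn}{\widetilde\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{An attractor theorem for inflation\\ in terms of asymptotic expansion}
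\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that inflation driven by a scalar field sets in and converges to its
homogeneous attractor, with no assumption of symmetry or of closeness to a model
solution. The potentials covered include every exponential potential that gives
accelerated expansion, potentials with inverse power tails, and potentials with a
positive minimum. The field violates the strong energy condition, and no lower
bound on the timelike Ricci curvature is assumed.

We consider a four-dimensional Einstein--scalar field spacetime with an expanding
compact Cauchy hypersurface $V$, subject to a condition on its future that allows
black holes. We construct a curvature flow along which a Bishop--Gromov
monotonicity holds, and use it to define asymptotic expansion invariants
$\theta_\alpha$. Almost every flow line with $\theta_\alpha>0$ converges to the
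attractor. If $V$ carries no metric of positive scalar curvature, the lines
converging to the attractor have positive measure. For nearly constant potentials
of arbitrary shape we prove exponential growth of the volume.
\end{abstract}

\tableofcontents

\section{Introduction}

Inflation is meant to explain why the universe is nearly flat and homogeneous. For
the explanation to work, inflation has to start from data that are neither, and
then erase them. This expectation goes back to the cosmic no-hair conjecture of
Gibbons--Hawking \cite{GH} and Hawking--Moss \cite{HM}. Its first general
confirmation was Wald's theorem \cite{Wald} on homogeneous spacetimes with a
cosmological constant.

Wald's argument traps the expansion between two bounds that become equal at late
times. The upper bound comes from the Raychaudhuri equation and the strong energy
condition, and the lower bound from the Hamiltonian constraint. In models of
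inflation, however, the constant is replaced by the potential $U(\phi)$ of a
dynamical field:
\begin{equation}\label{eq:Einstein}
\Ric_g-\tfrac12R_g\,g=\di\phi\otimes\di\phi
-\bigl(\tfrac12|\di\phi|_g^2+U(\phi)\bigr)g+\cT,
\qquad \Box_g\phi=U'(\phi).
\end{equation}
Here $\cT$ describes any further matter and may vanish. The timelike Ricci curvature
now contains the term $-U(\phi)$. Since $\phi$ solves a wave equation, this term
obeys no maximum principle, and the upper bound is lost.

Convergence to the inflationary attractor for \eqref{eq:Einstein} is known for
homogeneous solutions \cite{KM,Re1,Re2} and near model solutions
\cite{HR,Ri1,Ri2}. For large inhomogeneous data, Wang and Senatore \cite{WS} proved
exponential volume growth, assuming a bounded potential and a symmetry group with
two-dimensional orbits. They left convergence open even in that setting
\cite[Section~7]{WS}.

Here we prove convergence, without symmetry, for a class of non-constant potentials
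that contains the whole range of power-law inflation. Our starting point is an idea
of Cavalletti and Mondino \cite{CM}. They attach to each line of a timelike
congruence the limit $\theta_\alpha$ of a monotone volume ratio, and show that a
lower bound on $\theta_\alpha$ can replace the hypothesis on the initial data in
Hawking's singularity theorem. We use such invariants to replace the hypothesis of
a nearly homogeneous initial patch. The monotonicity in \cite{CM} comes from the
strong energy condition, so we first have to recover it for \eqref{eq:Einstein}.
This is possible for the following potentials.

\begin{definition}[Admissible potentials]\label{def:adm}
Let $I$ be $\R$ or a compact interval. A smooth function $U:I\to\R$ is
\emph{admissible} if there is a smooth $h:I\to(0,\infty)$ such that the functions
\[
b:=h'/h,\qquad \ve:=2b^2,\qquad \kappa:=1-\ve/3,\qquad W:=U-3\kappa h^2
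\]
satisfy
\begin{equation}\label{eq:adm}
\sup_I\ve<1,\qquad b'\ge0,\qquad \inf_I(\kappa-b')>0,\qquad 0\le W\le bW'.
\end{equation}
If $I$ is compact, we also require that $b$ has a zero. We fix such an $h$ and set
\[
\ve_0:=\sup_I\ve,\qquad \ve_*:=\inf_I\ve,\qquad \gamma:=1-\ve_0>0.
\]
\end{definition}

When $W=0$, the relation $U=3h^2-2h'^2$ is the Hamilton--Jacobi equation of
Salopek--Bond \cite{SB}. The \emph{attractor} is then the spatially flat solution
\begin{equation}\label{eq:attractor}
-h(\bar\phi)^{-2}\di t^2+e^{2t}|\di x|^2,\qquad
\frac{\di\bar\phi}{\di t}=-2b(\bar\phi),
\end{equation}
with Hubble rate $h$ and slow-roll parameter $\ve$. The first two conditions in
\eqref{eq:adm} say that its expansion accelerates and that $\ve$ does not increase
with time. By Proposition~\ref{prop:examples}, the following potentials are
admissible:
\begin{itemize}
\item on $\R$, the exponentials $U_0e^{-\lambda\phi}$ with $U_0>0$ and
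$0<\lambda<\sqrt2$, for which $b=-\lambda/2$;
\item on $\R$, their finite sums, with or without a positive constant added, and
certain potentials with an inverse power tail or a positive minimum;
\item on $|\phi|\le4/5$, the potential $\Lambda+\frac12m^2\phi^2$ with
$m^2\ge3\Lambda/4>0$;
\item any potential near a non-degenerate positive minimum, except possibly for
three values of $U''/U$ at the minimum.
\end{itemize}

For a spacelike hypersurface with future unit normal $\nu$, we write $K$ for the
shape operator and $H=\tr K$, so that $H>0$ means expansion. We write $R$ and
$\nabla$ for its scalar curvature and connection, and set $\pi:=\nu(\phi)$ and
$\rho:=\cT(\nu,\nu)$. The functions of Definition~\ref{def:adm} are always evaluated
at $\phi$. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $(M,g,\phi)$ is a smooth, four-dimensional, globally hyperbolic solution
of \eqref{eq:Einstein}, and $\cT$ satisfies the weak and strong energy conditions.
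There is a compact, connected, orientable, smooth spacelike Cauchy hypersurface $V$
on which $H+b\pi>0$. On $J^+(V)$ the field takes values in $I$.
\item[(H2)] Let $\tau_V$ be the time separation from $V$ in the metric $h^2g$. For
each $\ell>0$ there is a smooth spacelike Cauchy hypersurface in $I^+(V)$ at every
point of which either $\tau_V>\ell$ or $H+b\pi\le0$.
\end{itemize}
Some hypothesis like (H2) is needed, since $M$ could be truncated. It is the
analogue of the crushing-singularity hypothesis of \cite{KS,CSV,CHSV}, and its
second alternative leaves room for black holes. It holds if $h^2g$ is future
timelike geodesically complete, or if $g$ is and $\inf h>0$. Indeed, in these cases
$J^+(V)\cap\{\tau_V\le\ell\}$ lies in the image of a compact set under a normal
exponential map.

\subsubsection*{The main results}

We move $V$ by the flow
\begin{equation}\label{eq:flow}
\partial_tF=\frac{\eta}{h}\,\nu,\qquad \eta:=\frac{H+b\pi}{3\kappa h},
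\qquad F(0,\alpha)=\alpha\in V.
\end{equation}
It exists for all $t\ge0$ by Proposition~\ref{prop:flow}. Let $S_t:=F(t,V)$, let
$g_t$ be the induced metric on $V$, and write
\[
\mm_t:=h\,\vol_{g_t}=v_\alpha(t)\,\mm_0 .
\]
A Bishop--Gromov monotonicity holds for $v_\alpha$, so that the \emph{asymptotic
expansion}
\begin{equation}\label{eq:theta}
\theta_\alpha:=\lim_{t\to\infty}e^{-(3-\ve_*)t}\,v_\alpha(t)\in[0,\infty)
\end{equation}
exists for every $\alpha\in V$. We measure the deviation from the attractor by
\[
\cH:=h^{-2}\Bigl(|K-h\Id|^2+(\pi+2h')^2+|\nabla\phi|^2+\rho+|R|\Bigr).
\]
Fix any $\beta\in(0,2\gamma)$ and define the set of \emph{attractor lines}
\[
\cA:=\Bigl\{\alpha\in V:\ \int_0^\infty e^{\beta t}\,\cH(t,\alpha)\,\di t<\infty\Bigr\}.
\]

\begin{theorem}\label{thm:main}
Let $U$ be admissible and assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item[\rm(i)] Almost every $\alpha\in V$ with $\theta_\alpha>0$ belongs to $\cA$.
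\item[\rm(ii)] If $V$ carries no metric of positive scalar curvature, then $\cA$ has
positive measure and $\vol(S_t)\ge c\,e^{3t}$ for some $c>0$.
\item[\rm(iii)] If, in addition, $b$ is constant or $\inf h>0$, then
$\cA=\{\theta_\alpha>0\}$ up to a null set, and $\mm_t(\cA)/\mm_t(V)\to1$. When
$\inf h>0$, also $\vol_{g_t}(\cA)/\vol_{g_t}(V)\to1$.
\end{enumerate}
\end{theorem}

Along an attractor line, $e^{-2t}g_t$ converges and the field follows
\eqref{eq:attractor}. Around almost every such line, on regions of arbitrarily many
Hubble lengths, the rescaled spacetime metric converges in measure. The limit is de
Sitter space if $\ve_*=0$, and the flat power-law universe with exponent $1/\ve_*$
otherwise; see Proposition~\ref{prop:lines}.

For exponential potentials, Theorem~\ref{thm:main} is thus an inhomogeneous version
of the no-hair theorem of Kitada--Maeda \cite{KM}, with no a priori bound on the
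field. For admissible potentials with $\inf h>0$ it gives the convergence to de
Sitter space sought in \cite{WS}, and without the symmetry assumed there.

The method also applies to potentials of arbitrary shape, as long as the field stays
on a plateau. In the next statement $h\equiv1$ and $b\equiv0$, so that
\eqref{eq:flow} is the mean curvature flow $\partial_tF=\frac13H\nu$.

\begin{theorem}\label{thm:plateau}
There are universal constants $\delta_0,C_0>0$ with the following property. Let $U$
be any smooth potential, and assume {\rm(H1)} and {\rm(H2)} with $I=\R$ and
$h\equiv1$. Suppose that $V$ carries no metric of positive scalar curvature, and that
$3\le U(\phi)\le3(1+\delta)$ on $J^+(V)$ with $0<\delta\le\delta_0$. Then
$\vol(S_t)\ge c\,e^{(3-C_0\delta)t}$ for some $c>0$.
\end{theorem}

The proofs rest on two identities, given in Lemma~\ref{lem:key}. The first is a
Raychaudhuri equation for $\eta$ in which the field enters with a favourable sign.
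The second shows that the scalar curvature of $S_t$ dominates $\cH$, up to a
decaying error. We exploit the latter by running a heat equation for spinors along
the flow. Its solution provides a weight that is almost frozen on the flow lines,
and against which $\cH$ is exponentially small.

\subsubsection*{Sharpness and scope}

The threshold $\lambda=\sqrt2$ cannot be raised, and the topological hypothesis
cannot be dropped; see Remark~\ref{rem:sharp}. Like the results of
\cite{KS,CSV,CHSV,WS}, ours concern a given spacetime: we do not derive (H2) from
the initial data. When $I$ is compact, the condition $\phi\in I$ is likewise an
assumption. We do not claim convergence of the full curvature tensor. Models in
which $\ve$ increases are reached only by Theorem~\ref{thm:plateau}, which gives a
slightly smaller exponent than \cite{WS} obtain under symmetry.

\subsubsection*{Related literature}

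Kleban and Senatore \cite{KS} proposed to combine mean curvature flow with the
obstructions to positive scalar curvature, following the simulations of
\cite{EKLS}. For a cosmological constant, their programme was carried out in $2+1$
dimensions in \cite{CSV} and under surface symmetry in \cite{CHSV}. Our maximum
principle and barrier argument are modelled on \cite{CSV}, where the extension to
slow-roll models is also suggested. For exponential potentials, the weight $h$ is
the one given by the Kaluza--Klein reduction used in \cite{HR}.

The use of Dirac operators on coverings goes back to Gromov--Lawson \cite{GL} and
Rosenberg \cite{Ros}. Weighted Lichnerowicz formulas are studied in \cite{BO}. The
use of an $L^\infty$ bound to limit dissipation, in Section~\ref{ss:theta}, is
inspired by estimates for advection--diffusion equations such as \cite{Seis}.

\section{Preliminaries}

\subsection{Foliations and mean curvature flow}

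Consider a foliation on which $g=-N^2\di t^2+g_t$. Let $\sigma$ be the trace-free
part of $K$, and let $\varsigma:=\cT(\nu,\nu)+\frac12\tr_g\cT$. The energy conditions
give $\rho\ge0$ and $\varsigma\ge0$. We have $\partial_tg_t=2Ng_t(K\cdot,\cdot)$ and
$\partial_t\phi=N\pi$, and \eqref{eq:Einstein} gives
\begin{align}
R&=|\sigma|^2+|\nabla\phi|^2+2\rho+\pi^2+2U-\tfrac23H^2,\label{eq:constraint}\\
\partial_tH&=\Delta N-N\bigl(|\sigma|^2+\tfrac13H^2+\pi^2-U+\varsigma\bigr),\label{eq:H}\\
\partial_t\pi&=\dive(N\nabla\phi)-N(H\pi+U').\label{eq:pi}
\end{align}

\begin{lemma}[\cite{EH,Ge}]\label{lem:MCF}
Let $(\bar M^{n+1},\bar g)$ be smooth and globally hyperbolic. The flow
$\partial_tF=\bar H\bar\nu$ of a compact, smooth spacelike Cauchy hypersurface has a
unique smooth solution on a maximal interval $[0,T)$, and its slices are spacelike
Cauchy hypersurfaces. If they stay in a compact set and $\bar H$ stays bounded, then
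$T=\infty$.
\end{lemma}

We recall why no energy condition is needed. By quasilinear parabolic theory it
suffices to bound the tilt $w\ge1$ of $\bar\nu$ relative to the level sets of a
temporal function $\mathfrak t$. Let $k_1$ be the largest modulus of a principal
curvature. In a compact set, the formulas of \cite{Ba,EH} give
\begin{gather*}
(\partial_t-\Delta)w\le-|\bar K|^2w+C(w^3+w^2|\bar K|),\qquad
|\nabla w|\le k_1w+Cw^2,\\
|(\partial_t-\Delta)\mathfrak t|\le Cw^2,\qquad
|\nabla\mathfrak t|^2\ge c(w^2-1),\qquad
|\bar K|^2\ge(1+\tfrac1n)k_1^2-\bar H^2 .
\end{gather*}
Hence $(\partial_t-\Delta)(\log w+j\mathfrak t)\le-ck_1^2+C(1+j)w^2$ for $j>0$. At a
spatial maximum of $\log w+j\mathfrak t$ with $w\ge2$ we have $k_1\ge(cj-C)w$. For
large $j$ the right-hand side is therefore negative at such a point, and $w$ is
bounded.

\subsection{The Dirac operator}

Fix a spin structure on $V$ and pull it back to all coverings. We use the convention
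$X\cdot X\cdot\psi=-|X|^2\psi$. The Dirac operator satisfies
$D^2=\nabla^*\nabla+R/4$.

Let $g_t$ be a family of metrics with $\partial_tg_t=2g_t((\Id+k)\cdot,\cdot)$. By
\cite{BG}, see also \cite[Theorem~5.1]{BGM}, the spinor bundles can be identified
isometrically in such a way that, in an orthonormal frame,
\[
\partial_tD=-D+D_k,\qquad
D_k\psi:=-\sum_{i,j}k_{ij}\,e_i\cdot\nabla_{e_j}\psi
+\tfrac12(\nabla\tr k-\dive k)\cdot\psi .
\]
On a closed manifold, integration by parts gives, with a universal constant,
\begin{equation}\label{eq:Dk}
\Bigl|\int\langle D_k\psi,\chi\rangle\,\di\vol\Bigr|
\le C\int|k|\bigl(|\nabla\psi||\chi|+|\psi||\nabla\chi|\bigr)\,\di\vol .
\end{equation}

The topological hypothesis enters only through the following known fact.

\begin{lemma}\label{lem:zero}
Let $V$ be a closed, connected, orientable $3$-manifold with no metric of positive
scalar curvature. For every metric on $V$ and every $\delta>0$, some finite covering
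of $V$ carries a smooth spinor $\psi\ne0$ with
$\int|D\psi|^2\le\delta\int|\psi|^2$.
\end{lemma}

\begin{proof}
By geometrization, $V$ has an aspherical prime factor. Otherwise it would be a
connected sum of spherical space forms and copies of $S^2\times S^1$, and such a sum
has a metric of positive scalar curvature. So the fundamental class is non-zero in
$H_3(B\pi_1V;\mathbb Q)$, and the Dirac class is non-zero in
$K_1(B\pi_1V)\otimes\mathbb Q$.

The group $\pi_1V$ satisfies the Baum--Connes conjecture, by \cite{MOP} and
geometrization. Hence the assembly map to $K_1(C^*_r\pi_1V)$ is rationally
injective, and the index of \cite{Ros} is non-zero. It follows that $D$ is not
invertible on $L^2$ of the universal covering. Since $D$ is essentially
self-adjoint, a compactly supported smooth spinor satisfies the inequality there.
Finally, $\pi_1V$ is residually finite, by \cite{He} and geometrization, so the
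support of this spinor embeds in a finite covering.
\end{proof}

\section{Comparison inequalities}

In this section $U$ is admissible and (H1), (H2) hold. Along \eqref{eq:flow} we set
\[
p:=\pi/h+2b\eta,\qquad \tn:=h^{-1}\nabla,\qquad
Lf:=h^{-1}\dive(h^{-1}\nabla f).
\]
Then $\int f_1Lf_2\,\di\mm_t=-\int\langle\tn f_1,\tn f_2\rangle\,\di\mm_t$, and
\begin{equation}\label{eq:Hpi}
H=h(3\eta-bp),\qquad \pi=h(p-2b\eta).
\end{equation}
Since $N=\eta/h$, it follows that
\begin{equation}\label{eq:kin}
\partial_tg_t=2g_t((\Id+k)\cdot,\cdot),\qquad
\partial_t\phi=-2b+\zeta,\qquad
\partial_t\log v_\alpha=(3-\ve)\eta^2,
\end{equation}
where
\[
k:=\frac\eta h\,\sigma+\Bigl(\eta^2-1-\frac{b\eta p}3\Bigr)\Id,\qquad
\zeta:=\eta p+2b(1-\eta^2).
\]
We write $\omega:=|k|+|\zeta|$.

\begin{lemma}[The key identities]\label{lem:key}
Along \eqref{eq:flow},
\begin{align}
3\kappa\,\partial_t\eta&=L\eta-3\kappa\Gamma\,\eta(\eta^2-1)-\eta B,\label{eq:eta}\\
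h^{-2}R&=h^{-2}\bigl(|\sigma|^2+|\nabla\phi|^2+2\rho+2W\bigr)
+\kappa p^2+6\kappa(1-\eta^2),\label{eq:R}
\end{align}
where
\begin{gather*}
\Gamma:=\kappa-\frac{4b^2(\kappa-b')}{3\kappa}\in[\gamma,1],\\
B:=h^{-2}\bigl(|\sigma|^2+\varsigma+b'|\nabla\phi|^2+bW'-W\bigr)+(\kappa-b')p^2\ge0 .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:Hpi},
\[
\pi^2+6\kappa h^2-\tfrac23H^2=h^2\bigl(\kappa p^2+6\kappa(1-\eta^2)\bigr).
\]
So \eqref{eq:R} follows from \eqref{eq:constraint}.

Since $\nabla N+Nb\nabla\phi=h^{-1}\nabla\eta$, we have
\[
\Delta N+b\dive(N\nabla\phi)=hL\eta-Nb'|\nabla\phi|^2 .
\]
Differentiate $3\kappa h\eta=H+b\pi$ using \eqref{eq:H} and \eqref{eq:pi}, and divide
by $h$. This gives
\[
3\kappa\,\partial_t\eta=L\eta-\eta h^{-2}
\bigl(|\sigma|^2+\varsigma+b'|\nabla\phi|^2+bW'-W+\Pi\bigr),
\]
with
\[
\Pi:=\tfrac13H^2+bH\pi+(1-b')\pi^2+(3\kappa h)'\pi\eta
+b(3\kappa h^2)'-3\kappa h^2 .
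\]
Here $(3\kappa h)'=h(3\kappa b-4bb')$ and $(3\kappa h^2)'=h^2(6\kappa b-4bb')$. Insert
\eqref{eq:Hpi} into $h^{-2}\Pi$. The coefficient of $p^2$ is $\kappa-b'$. The
coefficient of $\eta p$ is
\[
-2b+(3b+2b^3)-4b(1-b')+(3\kappa b-4bb')=0 .
\]
The coefficient of $\eta^2$ is $3\kappa-6\kappa b^2+4b^2b'=3\kappa\Gamma$, and the
constant term is its negative. This proves \eqref{eq:eta}. Finally,
$0\le\kappa-b'\le\kappa$ gives $1-\ve\le\Gamma\le\kappa$, and $B\ge0$ by
\eqref{eq:adm}.
\end{proof}

\begin{proposition}[Existence of the flow]\label{prop:flow}
The flow \eqref{eq:flow} has a smooth solution for all $t\ge0$. With
$A:=\max_V\eta(0,\cdot)^2$, it satisfies
\begin{equation}\label{eq:etabound}
\eta>0,\qquad \eta^2\le1+\xi(t),\qquad \xi(t):=Ae^{-2\gamma t}.
\end{equation}
\end{proposition}

\begin{proof}
We use the standard lift of a weighted flow to a warped product. Let
$\Omega^2:=3\kappa h^2$ and give $M\times S^1$ the metric
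$\Omega^2g+h^2\Omega^{-6}\di\vartheta^2$. A hypersurface $S\times S^1$ has area element
$h\,\di\vol_S\,\di\vartheta$ and unit normal $\Omega^{-1}\nu$. Its mean curvature is
therefore
\[
\bar H=\Omega^{-1}(H+b\pi)=\sqrt{3\kappa}\,\eta .
\]
Mean curvature flow preserves $S^1$-invariance by uniqueness, and on invariant
hypersurfaces it is exactly \eqref{eq:flow}. Let $[0,T)$ be the maximal interval of
Lemma~\ref{lem:MCF}.

The maximum principle for \eqref{eq:eta} gives $\eta>0$. At a spatial maximum with
$\eta>1$ we have $\partial_t(\eta^2-1)\le-2\gamma(\eta^2-1)$. This proves
\eqref{eq:etabound} on $[0,T)$.

Suppose that $T<\infty$. The slices move strictly to the future, so they foliate the
region between $V$ and $S_t$, where $h^2g=-\eta^2\di t^2+h^2g_t$. Hence
$\tau_V\le\ell:=T\sqrt{1+A}$ on all slices. Let $\Sigma$ be the hypersurface given by
(H2) for this $\ell$. At a point of first contact, $S_t$ would be tangent to $\Sigma$
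and lie in its past, so that
\[
0<H_{S_t}+b\pi\le H_\Sigma+b\pi\le0 .
\]
The slices therefore stay in the compact region between $V$ and $\Sigma$. Since
$\bar H$ is bounded, this contradicts Lemma~\ref{lem:MCF}.
\end{proof}

Define the non-negative functions
\[
u:=1+\xi-\eta^2,\qquad
q:=h^{-2}\bigl(|\sigma|^2+|\nabla\phi|^2+2\rho+2W\bigr)+\kappa p^2+6\kappa u .
\]
Note that $\kappa\ge2/3$, that $u$ is bounded, and that
$|\eta-1|\le|\eta^2-1|\le u+\xi$. From \eqref{eq:Hpi} and \eqref{eq:R} we obtain, with
$C$ depending only on $A$,
\begin{equation}\label{eq:q}
h^{-2}R=q-6\kappa\xi,\qquad
\cH+\omega^2+|\eta^2-1|\le C(q+\xi),\qquad q\le\cH+6\xi .
\end{equation}
The volume growth of the comparison model is
\[
a(t):=\exp\Bigl((3-\ve_*)\bigl(t-\textstyle\int_t^\infty\xi\bigr)\Bigr).
\]

\begin{lemma}[Bishop--Gromov monotonicity]\label{lem:BG}
For every $\alpha\in V$ the ratio $v_\alpha(t)/a(t)$ is non-increasing, so the limit
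\eqref{eq:theta} exists. Moreover,
\begin{equation}\label{eq:omega}
\int_0^\infty\frac1{a(t)}\int_V\omega^2\,\di\mm_t\,\di t<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:kin},
\[
-\partial_t\log(v_\alpha/a)=(3-\ve_*)(1+\xi)-(3-\ve)\eta^2\ge2u\ge0 .
\]
This proves the monotonicity. With $\hat\mm_t:=\mm_t/a(t)$, it also gives
$\int_0^\infty\!\int(u+\xi)\,\di\hat\mm_t\,\di t<\infty$.

By \eqref{eq:eta},
\[
\kappa\,\partial_tu\ge-\tfrac23\eta L\eta+\tfrac23\eta^2B-C(u+\xi).
\]
We have $|\partial_t\kappa|\le C(1+\eta|p|)$ and, by \eqref{eq:adm}, $p^2\le CB$.
Hence $u|\partial_t\kappa|\le\frac13\eta^2B+Cu$. Since $\partial_t\log(v_\alpha/a)$ is
bounded and $\int\eta L\eta\,\di\mm_t\le0$, we obtain
\[
\frac{\di}{\di t}\int\kappa u\,\di\hat\mm_t
\ge\frac13\int\eta^2B\,\di\hat\mm_t-C\int(u+\xi)\,\di\hat\mm_t .
\]
The function $\int\kappa u\,\di\hat\mm_t$ is bounded, so
$\int_0^\infty\!\int\eta^2B\,\di\hat\mm_t\,\di t<\infty$. Now \eqref{eq:omega} follows
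from $\omega^2\le C(\eta^2B+u+\xi)$.
\end{proof}

On almost every line with $\theta_\alpha>0$, the estimate \eqref{eq:omega} makes
$\omega$ square integrable in time. This does not yet make $e^{-2t}g_t$ converge, and
it does not control $\rho$ or $\nabla\phi$. The next proposition shows what membership
in $\cA$ gives.

\begin{proposition}[Asymptotics along attractor lines]\label{prop:lines}
Let $\alpha\in\cA$.
\begin{enumerate}
\item[\rm(i)] There is an inner product $g_\infty(\alpha)$ on $T_\alpha V$ such that
$e^{-2t}g_t(\alpha)=g_\infty(\alpha)+O(e^{-\beta t/2})$.
\item[\rm(ii)] Let $\bar\phi'=-2b(\bar\phi)$ and $\bar\phi(T)=\phi(T,\alpha)$. Then
$|\phi(t,\alpha)-\bar\phi(t)|\le C_\alpha e^{-\beta T/2}$ for all $t\ge T$. In
particular, $\ve\to\ve_*$ and $h\to\inf h$ along the line.
\item[\rm(iii)] Take a chart centred at $\alpha$ in which $g_\infty(\alpha)$ is
Euclidean. Set $h_T:=h(\phi(T,\alpha))$ and $\Psi_T(s,x):=F(T+s,e^{-T}x/h_T)$. For
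almost every $\alpha\in\cA$,
\[
\Psi_T^*(h_T^2\,g)\longrightarrow-e^{2\ve_*s}\di s^2+e^{2s}|\di x|^2
\qquad\text{as }T\to\infty,
\]
locally in measure on $\R\times\R^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cA_j$ be the set on which $\int_0^\infty e^{\beta t}\cH\,\di t\le j$. By
\eqref{eq:q} and the Cauchy--Schwarz inequality, uniformly on $\cA_j$,
\begin{equation}\label{eq:tail}
\int_T^\infty\bigl(\omega+|\eta^2-1|\bigr)\,\di t\le C_je^{-\beta T/2}.
\end{equation}
For $X\ne0$ we have $|\partial_t\log(e^{-2t}g_t(X,X))|\le2|k|$. This proves (i) and
shows that $g_\infty$ is continuous on $\cA_j$.

Since $b$ is non-decreasing, $\partial_t|\phi-\bar\phi|\le|\zeta|$. The solution
$\bar\phi$ is a gradient curve of the convex function $2\log h$. It tends to a zero of
$b$, or to infinity if there is none. In both cases $\ve(\bar\phi)\to\ve_*$ and
$h(\bar\phi)\to\inf h$. As $\ve$ and $\log h$ are Lipschitz, (ii) follows.

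For (iii), let $\alpha\in\cA_j$ be a density point of $\cA_j$. From
$\partial_t\log h=-\ve+b\zeta$ we get
\[
e^{-T}/h_T\to0,\qquad h(\phi(T+s,\alpha))/h_T\to e^{-\ve_*s}.
\]
For $\alpha'\in\cA_j$ we also have
$\partial_t|\phi(t,\alpha')-\phi(t,\alpha)|\le|\zeta(t,\alpha')|+|\zeta(t,\alpha)|$. By
\eqref{eq:tail} and continuity on finite time intervals,
$\sup_t|\phi(t,\alpha')-\phi(t,\alpha)|\to0$ as $\alpha'\to\alpha$ in $\cA_j$. With
$t=T+s$,
\[
\Psi_T^*(h_T^2g)=-\eta^2(h_T/h)^2\di s^2
+e^{2s}\,(e^{-2t}g_t)_{il}\,\di x^i\di x^l .
\]
In any bounded set, the points $x$ with $e^{-T}x/h_T\notin\cA_j$ have measure tending
to zero. On the remaining points we use the limits above, together with
\eqref{eq:tail} for the factor $\eta^2$.
\end{proof}

\section{Spinorial inequalities}\label{s:spin}

We work on $V$ or on a finite covering, and $\|\cdot\|$ is the norm of $L^2(\mm_t)$.
This section uses only \eqref{eq:kin}, \eqref{eq:R}, $W\ge0$, $\ve_0<1$, and a bound
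$\eta^2\le1+\xi(t)\le1+A$ with $\xi>0$. The constants depend only on $\ve_0$ and $A$.
The operator
\[
\cD:=h^{-1}D
\]
is symmetric on $L^2(\mm_t)$.

\begin{lemma}\label{lem:Bochner}
With $c:=(1-\sqrt{\ve_0})/2$, every smooth spinor satisfies
\begin{equation}\label{eq:Bochner}
c\bigl(|\tn\psi|^2+q|\psi|^2\bigr)
\le L|\psi|^2+2\re\langle\cD^2\psi,\psi\rangle+3\xi|\psi|^2 .
\end{equation}
Consequently,
\begin{equation}\label{eq:Lich}
\|\tn\psi\|^2+\int(q+\omega^2)|\psi|^2\,\di\mm_t
\le C\bigl(\|\cD\psi\|^2+\xi\|\psi\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $X:=b\nabla\phi$. Then $h^2\cD^2\psi=D^2\psi-X\cdot D\psi$ and $h^2L=\Delta-X$. In a
frame with $e_1$ parallel to $X$,
\[
X\cdot D\psi=-\nabla_X\psi+\Xi,\qquad
\Xi:=X\cdot(e_2\cdot\nabla_{e_2}\psi+e_3\cdot\nabla_{e_3}\psi).
\]
The formula for $D^2$ now gives
\[
h^2\bigl(L|\psi|^2+2\re\langle\cD^2\psi,\psi\rangle\bigr)
=2|\nabla\psi|^2+\tfrac12R|\psi|^2-2\re\langle\Xi,\psi\rangle .
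\]
Since $|\Xi|\le\sqrt2|X||\nabla\psi|=\sqrt\ve\,|\nabla\phi||\nabla\psi|$, we have
\[
2|\Xi||\psi|\le\sqrt{\ve_0}\,\bigl(2|\nabla\psi|^2+\tfrac12|\nabla\phi|^2|\psi|^2\bigr).
\]
Together with $h^{-2}|\nabla\phi|^2\le q$ and $h^{-2}R\ge q-6\xi$, this proves
\eqref{eq:Bochner}. Integration and \eqref{eq:q} give \eqref{eq:Lich}.
\end{proof}

Given a smooth function $\mu(t)>0$ and smooth data at a time $t_0$, let $\psi$ solve
the linear parabolic equation
\begin{equation}\label{eq:heat}
\partial_t\psi=-\mu\,\cD^2\psi,\qquad t\ge t_0 .
\end{equation}
We set
\[
Q:=\|\psi\|^2,\quad E:=\|\cD\psi\|^2,\quad Y:=E+\xi Q,\quad
Z:=\|\cD^2\psi\|^2+\xi E .
\]

\begin{lemma}\label{lem:heat}
Solutions of \eqref{eq:heat} satisfy
\begin{align}
\|\psi(t)\|_\infty^2&\le\|\psi(t_0)\|_\infty^2
\exp\Bigl(3\int_{t_0}^t\mu\xi\Bigr),\label{eq:sup}\\
Q'&=\int(3-\ve)\eta^2|\psi|^2\,\di\mm_t-2\mu E,\label{eq:Q}\\
E'+\mu Z&\le(1+\ve_0+2\mu\xi)E
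+\frac C\mu\min\bigl\{Y,\ \|\psi\|_\infty^2\|\omega\|^2\bigr\}.\label{eq:E}
\end{align}
If $\mu\ge1$ and $Q>0$, then $x:=E/Q$ and $y:=x+\xi$ satisfy
\begin{equation}\label{eq:ratio}
\frac{Q'}Q\ge3-\ve_0-C\mu y,\qquad
x'+\frac{\mu Z}Q\le-2\gamma x+C\Bigl(\frac y\mu+\mu y^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Bochner}, $\partial_t|\psi|^2\le\mu(L+3\xi)|\psi|^2$. The maximum principle
gives \eqref{eq:sup}. Identity \eqref{eq:Q} follows from \eqref{eq:kin}.

Let $\chi:=\cD\psi$, so that $|\chi|\le\sqrt3\,|\tn\psi|$. We have
$E=\int|D\psi|^2h^{-1}\di\vol_{g_t}$, and the logarithmic derivative of
$h^{-1}\vol_{g_t}$ is $3+\ve+\tr k-b\zeta$. Hence $\partial_tD=-D+D_k$ and
\eqref{eq:Dk} give
\begin{gather*}
E'\le(1+\ve_0)E-2\mu\|\cD^2\psi\|^2+C\mathcal J,\\
\mathcal J:=\int\omega\bigl(|\tn\psi||\chi|+|\psi||\tn\chi|\bigr)\,\di\mm_t .
\end{gather*}
We bound $\mathcal J$ in two ways. First, \eqref{eq:Lich} for $\psi$ and for $\chi$
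gives
\[
\mathcal J\le\|\tn\psi\|\,\|\omega\chi\|+\|\omega\psi\|\,\|\tn\chi\|\le C\sqrt{YZ}.
\]
Second, let $\mathcal I:=\int|\tn\psi|^2|\chi|^2\,\di\mm_t$. Multiply \eqref{eq:Bochner}
by $|\chi|^2$ and integrate by parts:
\begin{align*}
c\,\mathcal I&\le\|\psi\|_\infty\int\bigl(4|\tn\psi||\chi||\tn\chi|
+2|\cD\chi||\chi|^2\bigr)\,\di\mm_t+3\|\psi\|_\infty^2\,\xi E\\
&\le C\|\psi\|_\infty\sqrt{Z\,\mathcal I}+3\|\psi\|_\infty^2Z .
\end{align*}
Thus $\mathcal I\le C\|\psi\|_\infty^2Z$, and so
$\mathcal J\le C\|\omega\|\,\|\psi\|_\infty\sqrt Z$. Young's inequality now yields
\eqref{eq:E}.

Finally, $\eta^2\ge1-u$, and $\int u|\psi|^2\,\di\mm_t\le CY$ by \eqref{eq:Lich}. So
\eqref{eq:Q} gives the first inequality in \eqref{eq:ratio}. The second follows from
the first and \eqref{eq:E}, because $(1+\ve_0)-(3-\ve_0)=-2\gamma$.
\end{proof}

\section{An attractor theorem in terms of asymptotic expansion}

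\subsection{Lines with positive asymptotic expansion}\label{ss:theta}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Let $\Theta:=\int_V\theta_\alpha\,\di\mm_0$ and fix $\delta\in(0,1)$. We will show that
$\int_\cA\theta_\alpha\,\di\mm_0\ge(\Theta-C\delta)/(1+\delta)$, with $C$ independent of
$\delta$. Letting $\delta\to0$ then proves the claim.

\smallskip
\emph{Step 1: the choice of spinor.}
By Lemma~\ref{lem:BG} there is $t_0$ such that
\begin{equation}\label{eq:t0}
\Theta\le\frac{\mm_{t_0}(V)}{a(t_0)}\le\Theta+\delta,\qquad
\int_{t_0}^\infty\frac{\|\omega\|^2}a\,\di t\le\delta .
\end{equation}
The spinor bundle has real rank four, so it has a smooth section $\psi(t_0)$ of length
one. Solve \eqref{eq:heat} with $\mu=\mu_0e^{\gamma(t-t_0)}$, and let hats denote
division by $a$. Choose $\mu_0>0$ so small that $\mu_0\hat Y(t_0)\le\delta$ and, by
\eqref{eq:sup}, $|\psi|^2\le1+\delta$ at all times.

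Both $(3-\ve)\eta^2$ and $1+\ve_0+2\gamma$ are at most $a'/a$. Since
$\xi'=-2\gamma\xi$, the relations \eqref{eq:Q} and \eqref{eq:E} give
\begin{equation}\label{eq:Yhat}
\hat Y'+2\gamma\hat Y+\mu\hat Z
\le\frac C\mu\min\Bigl\{\hat Y,\ \frac{\|\omega\|^2}a\Bigr\}.
\end{equation}

\emph{Step 2: decay where the spinor survives.}
The function $1/\mu$ is integrable. The first bound in \eqref{eq:Yhat} and Gronwall's
lemma give
\begin{equation}\label{eq:decay}
\sup_{t\ge t_0}e^{2\gamma t}\hat Y<\infty,\qquad
\int_{t_0}^\infty e^{2\gamma t}\mu\hat Z\,\di t<\infty .
\end{equation}
Let $f:=|\psi|^2v_\alpha/a$. Then
\[
\int|\partial_tf|\,\di\mm_0\le-2\,\frac{\di}{\di t}\frac{\mm_t(V)}a
+2\mu\bigl(\hat Z\hat Q\bigr)^{1/2}.
\]
The right-hand side is integrable in time, by \eqref{eq:decay}, the boundedness of
$\hat Q$ and the integrability of $\mu e^{-2\gamma t}$. So $f$ converges almost
everywhere and in $L^1$ to a function $f_\infty\le(1+\delta)\theta_\alpha$.

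By \eqref{eq:Lich} and \eqref{eq:decay},
$\int_{t_0}^\infty\!\int e^{\beta t}qf\,\di\mm_0\,\di t<\infty$. In view of
\eqref{eq:q}, almost every $\alpha$ with $f_\infty(\alpha)>0$ belongs to $\cA$.

\smallskip
\emph{Step 3: little of the spinor is lost.}
Since $\mu'=\gamma\mu$, the second bound in \eqref{eq:Yhat} gives
\[
(\mu\hat Y)'+\gamma\mu\hat Y\le C\|\omega\|^2/a .
\]
Hence $\int_{t_0}^\infty\mu\hat Y\,\di t\le C\delta$, where $C$ does not depend on
$\mu_0$ or $\delta$. By \eqref{eq:Q},
\[
\hat Q'\ge(1+\delta)\frac{\di}{\di t}\frac{\mm_t(V)}a-2\mu\hat Y .
\]
With \eqref{eq:t0} and Step 2 we conclude that
\[
\Theta-C\delta\le\int_Vf_\infty\,\di\mm_0
\le(1+\delta)\int_\cA\theta_\alpha\,\di\mm_0 .\qedhere
\]
\end{proof}

\subsection{Existence of attractor lines}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
\emph{Step 1: an almost harmonic spinor stays almost harmonic.}
Let $t_0$ be large. The function $h$ lies between two positive constants on $S_{t_0}$.
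By Lemma~\ref{lem:zero}, some finite covering therefore carries a spinor $\psi(t_0)$
with $x(t_0)\le e^{-2\gamma t_0}$. Solve \eqref{eq:heat} on this covering with
$\mu=e^{\gamma t}$. By \eqref{eq:ratio}, the function $z:=e^{2\gamma t}y$ satisfies
\[
z'+e^{3\gamma t}Z/Q\le Ce^{-\gamma t}(z+z^2),\qquad z(t_0)\le A+1 .
\]
The constant does not depend on $t_0$ or on the covering, and $Q$ stays positive as
long as $z$ is bounded. Hence, if $t_0$ is large enough,
\begin{equation}\label{eq:y}
y\le(A+2)e^{-2\gamma t}\quad\text{for }t\ge t_0,\qquad
\int_{t_0}^\infty e^{3\gamma t}\frac ZQ\,\di t<\infty .
\end{equation}

\emph{Step 2: the evolution of its density.}
The function $P:=|\psi|^2v_\alpha/Q$ is a probability density with respect to $\mm_0$.
By \eqref{eq:Lich} and \eqref{eq:y},
\begin{equation}\label{eq:qP}
\int(q+\omega^2)P\,\di\mm_0\le Ce^{-2\gamma t}.
\end{equation}
By \eqref{eq:kin} and \eqref{eq:heat}, $Q^{-1}\partial_t(|\psi|^2v_\alpha)=(3-\ve)P+r_0$,
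where
\[
r_0:=(3-\ve)(\eta^2-1)P-2\mu\,\frac{v_\alpha}Q\re\langle\cD^2\psi,\psi\rangle .
\]
Set $\bar\ve(t):=\int\ve P\,\di\mm_0$ and $r:=r_0-P\int r_0\,\di\mm_0$. Then
\begin{equation}\label{eq:P}
\partial_tP=(\bar\ve-\ve)P+r,\qquad
\int|r|\,\di\mm_0\le C\bigl(y+\mu\sqrt{Z/Q}\bigr).
\end{equation}
Let $G:=|r|+|\zeta|P$. From \eqref{eq:y}, \eqref{eq:qP} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:G}
\int_{t_0}^\infty e^{\gamma t/4}\int G\,\di\mm_0\,\di t<\infty .
\end{equation}

\emph{Step 3: the density does not concentrate on a null set.}
The first term in \eqref{eq:P} favours lines with small $\ve$, so $P$ need not
converge. We show that it decays slowly on a set of positive measure.

Fix $0<\delta\le\gamma/12$ with $\beta+3\delta<2\gamma$, and let
$l:=\liminf_{t\to\infty}\bar\ve(t)$. Choose $t_1\ge t_0$ such that
\[
\bar\ve(t_1)\le l+\delta,\qquad \inf_{t\ge t_1}\bar\ve(t)\ge l-\delta,\qquad
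3\int_{t_1}^\infty e^{\gamma t/4}\!\int G\,\di\mm_0\,\di t<\delta .
\]
For $t\ge t_1$ define
\[
J(t,\alpha):=\Bigl(l+2\delta-\max_{t_1\le s\le t}\ve(\phi(s,\alpha))\Bigr)_+,
\qquad \Phi:=JP\,e^{3\delta(t-t_1)} .
\]
Then $0\le J\le2$, and $J$ is locally Lipschitz in $t$. Since $0\le b'\le1$, we have
$\partial_t\ve=4bb'(\zeta-2b)\le3|\zeta|$, and so $\partial_tJ\ge-3|\zeta|$ for almost
every $t$. Where $J>0$ we have $\bar\ve-\ve+3\delta\ge0$. Hence \eqref{eq:P} gives
\[
\partial_t\Phi\ge-3e^{\gamma t/4}G .
\]
On the other hand, $\int\Phi(t_1,\cdot)\,\di\mm_0\ge l+2\delta-\bar\ve(t_1)\ge\delta$. It
follows that
\[
\int\inf_{t\ge t_1}\Phi(t,\alpha)\,\di\mm_0>0 .
\]
So, on a set of positive measure, $P(t,\alpha)\ge c_\alpha e^{-3\delta t}$ for all
$t\ge t_1$, with $c_\alpha>0$.

By \eqref{eq:qP}, $\int_{t_1}^\infty e^{(\beta+3\delta)t}qP\,\di t$ is finite for almost
every $\alpha$. Almost every point of this set therefore projects to $\cA$, and $\cA$
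has positive measure. Finally, Fatou's lemma and Proposition~\ref{prop:lines}\,(i)
give
\[
\liminf_{t\to\infty}e^{-3t}\vol_{g_t}(\cA)\ge\vol_{g_\infty}(\cA)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Let $\alpha\in\cA$. If $b$ is constant, then $\partial_t\log(e^{\ve_*t}h)=b\zeta$ is
integrable along the line. If $\inf h>0$, then $\ve_*=0$ and $h\to\inf h$. In both
cases $e^{\ve_*t}h$ has a positive limit, and Proposition~\ref{prop:lines}\,(i) gives
$\theta_\alpha>0$.

By (i) and (ii), $\cA=\{\theta_\alpha>0\}$ up to a null set, and $\Theta>0$. Monotone
convergence gives $\mm_t(\cA)/a\to\Theta$ and $\mm_t(V\setminus\cA)/a\to0$. If
$\inf h>0$, the latter implies $\vol_{g_t}(V\setminus\cA)=o(e^{3t})$, whereas
$\vol_{g_t}(\cA)\ge ce^{3t}$.
\end{proof}

\subsection{Nearly constant potentials}

\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
The identities of Lemma~\ref{lem:key} do not use \eqref{eq:adm}. Here they hold with
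$\kappa=\Gamma=1$, $0\le W=U-3\le3\delta$ and $B\ge-3\delta$. So $\eta>0$, and at a
spatial maximum
\[
\partial_t\eta^2\le2\eta^2(1+\delta-\eta^2).
\]
Thus $\eta$ is bounded, and the flow exists for all time by the proof of
Proposition~\ref{prop:flow}. Moreover, $\eta^2\le1+2\delta$ after some time $t_0$.

For $t\ge t_0$ we apply Section~\ref{s:spin} with $\xi\equiv2\delta\le1$ and $\ve_0=0$.
The constant $C_1\ge1$ in \eqref{eq:ratio} is then universal. Take $\mu:=2C_1$ and
$\delta_0:=1/(20C_1^2)$. By Lemma~\ref{lem:zero}, some covering of finite degree $j$
carries a spinor with $x(t_0)\le2\delta$. As long as $x\le3\delta$, the second
inequality in \eqref{eq:ratio} gives
\[
x'\le-2x+y=2\delta-x .
\]
Hence $x\le2\delta$ for all $t\ge t_0$, and $Q'/Q\ge3-8C_1^2\delta$. By \eqref{eq:sup},
$\|\psi\|_\infty^2$ grows at most like $e^{12C_1\delta t}$. The claim follows from
$Q\le j\,\vol(S_t)\,\|\psi\|_\infty^2$.
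\end{proof}

\subsection{Admissible potentials and sharpness}

\begin{proposition}\label{prop:examples}
The following potentials are admissible.
\begin{enumerate}
\item[\rm(i)] On $\R$, every smooth $U>0$ such that
\[
0<|(\log U)'|\le\lambda_0<\sqrt2,\qquad 0\le(\log U)''\le\tfrac12 .
\]
\item[\rm(ii)] On $\R$, $U=h_0^2\bigl(3+(3-2\lambda^2)\sinh^2(\lambda\phi)\bigr)$, where
$h_0>0$ and $0<\lambda^2<\frac12$.
\item[\rm(iii)] On $[-\frac45,\frac45]$, $U=\Lambda+\frac12m^2\phi^2$, where
$m^2\ge\frac34\Lambda>0$.
\item[\rm(iv)] On some interval around $0$, every smooth $U$ with $U(0)>0$, $U'(0)=0$
and $0<U''(0)/U(0)\notin\{\frac5{12},\frac9{16},\frac23\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) After a reflection we may assume that $\lambda(\phi):=U'/U>0$. Consider
\[
b'=\tfrac32\kappa\Bigl(1-\frac\lambda{2b}\Bigr),\qquad \kappa=1-\tfrac23b^2,
\]
in the region $\lambda/2\le b\le\min\{\lambda,\lambda_0/2\}$. There $\kappa>2/3$ and
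$0\le b'\le3\kappa/4$. On the boundary $b=\lambda/2$ we have $b'=0\le\lambda'/2$. On
$b=\lambda$ we have $b'>1/2\ge\lambda'$, and on $b=\lambda_0/2$ we have $b'\ge0$. So the
region is invariant as $\phi$ decreases.

Solutions starting in the region at $\phi=j$ converge, along a subsequence
$j\to\infty$, to a smooth solution on $\R$. Define $h>0$ by $U=3\kappa h^2$. The
equation for $b$ gives $h'/h=b$, and \eqref{eq:adm} holds with $W=0$.

(ii) Take $h=h_0\cosh(\lambda\phi)$. Then $W=0$, $\ve\le2\lambda^2$ and
$0\le b'\le\frac12<\frac23\le\kappa$.

(iii) Take $h=\sqrt{\Lambda/3}\,e^{3\phi^2/8}$. Then $b=3\phi/4$, $\ve\le18/25$ and
$\kappa\ge19/25>b'$. As a function of $s=\phi^2$,
\[
3\kappa h^2=\Lambda(1-3s/8)e^{3s/4}
\]
is concave for $s\ge0$, with slope $3\Lambda/8$ at $0$. So $W$ is convex and
non-decreasing in $s$, and it vanishes at $0$. Hence
$0\le W\le s\,\partial_sW\le\frac32s\,\partial_sW=bW'$.

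(iv) Let $M_0:=U''(0)/U(0)$. We take
\[
\log h=\tfrac12\log(U(0)/3)+\tfrac12b_1\phi^2+\sum_{i=3}^jc_i\phi^i,\qquad 0<b_1<1 .
\]
It suffices to arrange that $W=w_0\phi^j+O(|\phi|^{j+1})$ with $w_0>0$, $j$ even and
$jb_1>1$. In the Taylor series of $\log(3\kappa h^2)$, the coefficient of $\phi^2$ is
$b_1-\frac23b_1^2$. For $i\ge3$, the coefficient of $\phi^i$ is $(2-\frac43ib_1)c_i$ plus
terms involving only earlier coefficients.

If $M_0>2/3$, take $j=2$ and $b_1$ slightly larger than $1/2$. Otherwise choose
$b_1\le1/2$ with $b_1-\frac23b_1^2=M_0/2$, and let $j$ be the least even integer greater
than $1/b_1$. We can prescribe the coefficients up to order $j$ unless
$3/(2b_1)\in\{3,\dots,j\}$. This happens only for $3/(2b_1)=3,4,6$, that is, for the
three excluded values of $M_0$.
\end{proof}

Part (i) applies to $U=\int e^{-\lambda\phi}\,\mathfrak n(\di\lambda)$ for any finite
positive measure $\mathfrak n$ on $[0,\lambda_0]$ that is not concentrated at $0$.
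Indeed, $-(\log U)'$ and $(\log U)''$ are the mean and variance of a probability
measure on $[0,\lambda_0]$, and this variance is at most $\lambda_0^2/4$. Atomic
measures give sums of exponentials. The measure $\lambda^{j-1}\di\lambda$, with $j>0$,
gives the tail $\phi^{-j}$ of intermediate inflation.

\begin{remark}[Sharpness]\label{rem:sharp}
Let $U=U_0e^{-\lambda\phi}$ with $2<\lambda^2<6$, and take $b=-\lambda/2$, $W=0$. All
conditions in \eqref{eq:adm} hold except the first. On a closed orientable hyperbolic
$3$-manifold there is the known solution \cite{Ha}
\[
g=-\di\tau^2+\frac{\lambda^2\tau^2}{\lambda^2-2}\,g_{\rm hyp},\qquad
U(\phi)=\frac4{\lambda^2\tau^2},\qquad \cT=0 .
\]
Here $H+b\pi=2/\tau$ and $h$ is proportional to $1/\tau$, so (H1) and (H2) hold.
However, $h^{-2}R$ is a negative constant, so $\cH$ does not decay on any line.

For the topological hypothesis, place $\phi$ at the minimum of the potential in
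Proposition~\ref{prop:examples}\,(ii), and take a recollapsing Friedmann dust solution
on $S^3$. It satisfies (H1) and (H2), and its slices have bounded volume.
\end{remark}

\end{document}
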